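\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[all]{xy}

\renewcommand{\mod}{\operatorname{mod}\nolimits}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\length}{length}
\newcommand{\op}{\mathrm{op}}
\newcommand{\G}{\Gamma}
\renewcommand{\L}{\Lambda}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Z}{\mathcal Z}
\renewcommand{\P}{\mathcal P}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{ThmA}{Theorem 4.3}
\newtheorem*{ThmB}{Theorem 5.1}
\theoremstyle{definition}
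\newtheorem{defin}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Iyama--Solberg correspondence]{An elementary proof of the\\ Iyama--Solberg correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama and Solberg used relative cotilting theory to match $n$-minimal
Auslander--Gorenstein algebras with finite $n$-precluster tilting
subcategories. We prove their correspondence directly from the
definitions, for all Artin algebras and all $n\ge1$. One complex,
dualized twice, gives the double centralizer property, the vanishing of
self-extensions and the closure under $\tau_n$ at the same time. The
closure under $\tau_n^-$ then comes from the rank of a subgroup of
$\mathbb Z^r$. The same two steps give their description of the maximal
Cohen--Macaulay modules.
\end{abstract}

\maketitle
\tableofcontents

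\section{Introduction}\label{section:1}

Auslander correspondence describes the algebras of finite
representation type by means of global and dominant dimension. Iyama
extended it to $n$-cluster tilting modules \cite{I2}, and Auslander and
Solberg found a version with selfinjective dimension in place of global
dimension \cite{AS}. The two extensions were combined by Iyama and
Solberg \cite{IS} through the following notions, in which
$\tau_n=D\Tr\Omega^{n-1}$ and $\tau_n^-=\Tr D\Omega^{-(n-1)}$.

\begin{defin}\label{definitions}
Let $n\ge1$, and let $\L$ and $\G$ be Artin algebras.
\begin{enumerate}[\rm(a)]
\item $\G$ is \emph{$n$-minimal Auslander--Gorenstein} if
$\domdim\G\ge n+1\ge\id{}_\G\G$.
\item A $\L$-module $M$ is \emph{$n$-precluster tilting} if
\begin{enumerate}[\rm(i)]
\item $M$ is a generator-cogenerator, that is, $\L\oplus D\L\in\add M$,
\item $\Ext^i_\L(M,M)=0$ for $0<i<n$,
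\item $\tau_nM\in\add M$ and $\tau_n^-M\in\add M$.
\end{enumerate}
In this case $\add M$ is a \emph{finite $n$-precluster tilting
subcategory} of $\mod\L$.
\end{enumerate}
\end{defin}

Functorial finiteness, which is also required in \cite{IS}, holds for
every subcategory of the form $\add M$. Subcategories
$\C_1\subseteq\mod\L_1$ and $\C_2\subseteq\mod\L_2$ are
\emph{equivalent} if some equivalence $\mod\L_1\simeq\mod\L_2$ carries
$\C_1$ onto $\C_2$. Our aim is a short and self-contained proof of the
main theorem of Iyama and Solberg \cite[Theorem 4.5]{IS}.

\begin{ThmA}
For each $n\ge1$, the assignment $\add M\mapsto\End_\L(M)$ is a
bijection from finite $n$-precluster tilting subcategories over Artin
algebras, up to equivalence, to $n$-minimal Auslander--Gorenstein
algebras, up to Morita equivalence. Its inverse sends $\G$ to
$\add M\subseteq\mod\End_\G(M)$, where $M$ is any additive generator of
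the category of projective-injective $\G$-modules.
\end{ThmA}

The proof has two steps. First, $\Hom(-,M)$ turns the
projective-injective part of an injective coresolution of $\G$ into the
beginning of a projective resolution of ${}_\L M$, and turns it back
again. Comparing the result with the original complex, we read off
$\G=\End_\L(M)$ at the left end, condition (ii) in the middle, and
$\tau_nM\in\add M$ at the right end. Second, Euler characteristics show
that every indecomposable injective module occurs in the coresolution
of $\G$. This lets us pass to $\G^{\op}$, which accounts for $\tau_n^-$.

The method also proves the companion result \cite[Theorem 4.7]{IS}. Put
\begin{align*}
\Z(\C)&=\{X\in\mod\L\mid\Ext^i_\L(\C,X)=0\text{ for }0<i<n\},\\
\CM\G&=\{Y\in\mod\G\mid\Ext^i_\G(Y,\G)=0\text{ for }i>0\}.
\end{align*}
As in \cite{IS}, the conflations of $\Z(\C)$ are the short exact
sequences with terms in $\Z(\C)$ that stay exact under $\Hom_\L(-,\C)$.

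\begin{ThmB}
Let $M$ be an $n$-precluster tilting $\L$-module, $\C=\add M$ and
$\G=\End_\L(M)$. Then $\Hom_\L(-,M)$ and $\Hom_\G(-,M)$ are
quasi-inverse exact dualities between $\Z(\C)$ and $\CM\G$, and
$\Z(\C)/[\C]\simeq(\underline{\CM}\,\G)^{\op}$ as triangulated
categories.
\end{ThmB}

Let us compare with earlier work. The proof of the correspondence in
\cite{IS} makes $M$ a cotilting module for a relative exact structure,
and transports injective dimensions by the relative cotilting theorem
and the theory of dualizing summands. Kong \cite{K} found the
correspondence independently, and Chen and Koenig \cite{CK} approach it
through ortho-symmetric modules. Generalizations are given in
\cite{CIM,CP,LZ,Ma} and, for exact and dg categories, in \cite{G,C}.
The treatments closest to ours are \cite{CK,CIM,CP}. They aim at more
general statements over a field, and they build on the
Morita--Tachikawa theory of generator-cogenerators and on M\"uller's
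theorem on dominant dimension \cite{Mu}, or on relative versions of
these. In \cite[Proposition 2.2]{CIM}, as in \cite[Proposition
4.1]{IS}, left-right symmetry is obtained by showing that a cosyzygy
matches indecomposable projective modules with indecomposable injective
ones.

Several of our ingredients are known. The sequence \eqref{complex},
with last term written as $D\Hom_\L(M,\tau_nM)$, occurs in \cite[proof
of Proposition 3.9]{CK} and \cite[Lemma 4.5]{LZ}, and higher translates
are computed from resolutions over $\G$ in \cite[Section 3]{CP}. Lemma
\ref{bimodule} and the left end of the diagram \eqref{ladder} come from
the classical proof of the double centralizer property (see
\cite[Proposition 1.3]{CIM}), and prolonging that diagram is the idea
behind M\"uller's theorem. Counting summands by a rank is familiar from
tilting theory \cite{H}. Our contribution is to reduce the whole
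theorem to one such diagram and one such count. Neither the
Morita--Tachikawa correspondence nor M\"uller's theorem is needed as an
input. The proof of Theorem \ref{main} uses no tilting theory, relative
homological algebra, stable categories or Auslander--Reiten duality.
It does not use that $\tau_n$ and $\tau_n^-$ are inverse to each other
on suitable modules, or that a translate or cosyzygy preserves
indecomposability.

Section \ref{section:2} contains two lemmas on bimodules, Section
\ref{section:3} the rank count, and Section \ref{section:4} the proof of
the correspondence. Section \ref{section:5} is a supplement on
Cohen--Macaulay modules.

\medskip\noindent{\bf Notations. }
We fix $n\ge1$ and a commutative Artinian ring $R$. Algebras are Artin
$R$-algebras, and modules are finitely generated left modules unless
stated otherwise. Maps are composed from right to left, so a
$\L$-module $M$ is a left $\End_\L(M)$-module. We write $\add M$ for
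the direct summands of finite direct sums of copies of $M$, and $D$ for
the standard duality. We put $\P(\L)=\add\L$ and $\I(\L)=\add D\L$. The
inequality $\domdim\G\ge n+1$ means that the terms $I^0,\ldots,I^n$ of
the minimal injective coresolution of ${}_\G\G$ are projective. For
minimal resolutions and the transpose $\Tr$, see \cite{ARS}.

\section{Preliminaries on bimodules}\label{section:2}

In this section $M$ is a finitely generated $R$-module with commuting
left actions of two algebras $\L$ and $\G$. We use the same symbol for
the two functors
\[(-)^\dagger=\Hom_\L(-,M)\colon\mod\L\to\mod\G,\qquad
(-)^\dagger=\Hom_\G(-,M)\colon\mod\G\to\mod\L,\]
and on either side $\varepsilon_X\colon X\to X^{\dagger\dagger}$ is the
evaluation map. Thus $\G^\dagger={}_\L M$, and
$\varepsilon_\G\colon\G\to\End_\L(M)$ is the action of $\G$. We write
$\G=\End_\L(M)$ when this map is bijective, and similarly for $\L$. The
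setting is symmetric, so the next lemma also holds with $\L$ and $\G$
interchanged.

\begin{lem}\label{bimodule}
Assume that $\G=\End_\L(M)$.
\begin{enumerate}[\rm(a)]
\item $\varepsilon_X$ is an isomorphism for all $X\in\add{}_\L M$.
\item If ${}_\L M$ is a generator-cogenerator, then ${}_\G M$ is
projective-injective and $\L=\End_\G(M)$.
\item If ${}_\L M$ is projective-injective, then ${}_\G M$ is a
generator-cogenerator.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By additivity it suffices to take $X=M$, and $\varepsilon_M$ is the
canonical isomorphism $M\to\Hom_\G(\G,M)$.

(b)(c) The additive functor $\Hom_\L(-,M)$ sends the pair $(\L,M)$ to
$({}_\G M,\G)$, and $\Hom_\L(M,-)$ sends $(D\L,M)$ to $(DM,\G_\G)$.
Hence $\L,D\L\in\add M$ gives ${}_\G M\in\add\G$ and $DM\in\add\G_\G$,
while $M\in\add\L\cap\add D\L$ gives $\G\in\add{}_\G M$ and
$\G_\G\in\add DM$. The equality in (b) is (a) for $X=\L$.
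\end{proof}

The second lemma contains all that we need to know about $\tau_n$.

\begin{lem}\label{cokernel}
Assume that ${}_\L M$ is a generator-cogenerator and $\G=\End_\L(M)$.
Let $P_n\to\cdots\to P_0\to M\to0$ be exact with $P_i\in\P(\L)$, and let
$C=\Coker(P_{n-1}^\dagger\to P_n^\dagger)$. Then $C$ is an injective
$\G$-module if and only if $\tau_nM\in\add M$.
\end{lem}

\begin{proof}
Put $(-)^*=\Hom_\L(-,\L)$ and $N=\Coker(P_{n-1}^*\to P_n^*)$. A
projective resolution is the direct sum of a minimal one and a split
exact complex, so $DN$ is the direct sum of $\tau_nM$ and an injective
module. Since $D\L\in\add M$, we have $\tau_nM\in\add M$ if and only if
$N\in\add DM$.

The natural isomorphisms $P_i^*\otimes_\L M\simeq P_i^\dagger$ give
$N\otimes_\L M\simeq C$. By Lemma \ref{bimodule}(b), ${}_\G M$ is
projective and $\Hom_\G(M,C)\simeq N\otimes_\L\End_\G(M)\simeq N$.
Adjunction gives
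\[DM\otimes_\L M\simeq D\End_\L(M)=D\G\quad\text{and}\quad
\Hom_\G(M,D\G)\simeq DM.\]
So the additive functors $-\otimes_\L M$ and $\Hom_\G(M,-)$ exchange
$N$ with $C$, and $DM$ with $D\G$. Therefore $N\in\add DM$ if and only
if $C\in\add D\G$.
\end{proof}

\section{Symmetry of $n$-minimal Auslander--Gorenstein algebras}\label{section:3}

Definition \ref{definitions}(a) concerns left modules only, and here we
show that it implies its right-hand version. Call an injective
coresolution of a module $Y$ \emph{special} if it has the form
\[0\to Y\to I^0\to\cdots\to I^n\to I^{n+1}\to0\]
with $I^0,\ldots,I^n$ projective, where zero terms are allowed. Minimal
injective coresolutions are additive in $Y$ and are direct summands of
all other injective coresolutions. So if $Y$ has a special
coresolution, then the minimal coresolution of every module in $\add Y$
is special. In particular, $\G$ is $n$-minimal Auslander--Gorenstein
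if and only if ${}_\G\G$ has a special coresolution.

\begin{prop}\label{symmetry}
Let $\G$ be $n$-minimal Auslander--Gorenstein, with minimal injective
coresolution
\begin{equation}\label{coresolution}
0\to\G\to I^0\to\cdots\to I^n\to I^{n+1}\to0.
\end{equation}
\begin{enumerate}[\rm(a)]
\item The module $I=I^0\oplus\cdots\oplus I^{n+1}$ satisfies
$\add I=\I(\G)$.
\item $\G^{\op}$ is $n$-minimal Auslander--Gorenstein.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $S_1,\ldots,S_r$ be the simple $\G$-modules up to isomorphism.
For a module $Y$ of finite projective dimension, put
\[\chi(Y)=\Big(\sum_{i\ge0}(-1)^i\length_R\Ext^i_\G(Y,S_a)\Big)_{1\le a\le r}
\in\mathbb Z^r.\]
This is additive on direct sums, and it equals the alternating sum of
the values of $\chi$ on the terms of any finite projective resolution
of $Y$.

The sequence \eqref{coresolution} is a projective resolution of
$I^{n+1}$, so $\chi$ is defined on $\add I$. Let
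$L\subseteq\mathbb Z^r$ be generated by its values on the
indecomposable summands of $I$. If $P$ is indecomposable projective,
its minimal injective coresolution
$0\to P\to J^0\to\cdots\to J^{n+1}\to0$ is a direct summand of
\eqref{coresolution}. It is therefore a projective resolution of
$J^{n+1}$, and
\[\chi(P)=\sum_{j=0}^{n+1}(-1)^j\chi(J^j)\in L.\]
As $P$ varies, these are non-zero multiples of the $r$ standard basis
vectors. Hence $L$ has rank $r$, and $I$ has at least $r$
non-isomorphic indecomposable summands. There are only $r$
indecomposable injective modules, so all of them occur.

(b) The dual of \eqref{coresolution} is a special coresolution of
$DI^{n+1}$, and the projective-injective modules $DI^0,\ldots,DI^n$ have
trivial ones. Thus $DI$ has a special coresolution. So does $\G_\G$,
which lies in $\add DI$ by (a).
\end{proof}

\section{Iyama--Solberg correspondence}\label{section:4}

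We now treat the two directions of the correspondence, starting on the
side of modules.

\begin{prop}\label{to algebras}
Let $M$ be an $n$-precluster tilting $\L$-module and $\G=\End_\L(M)$.
Then $\G$ is $n$-minimal Auslander--Gorenstein,
$\P(\G)\cap\I(\G)=\add{}_\G M$, and $\L=\End_\G(M)$.
\end{prop}

\begin{proof}
By Lemma \ref{bimodule}(b), ${}_\G M$ is projective-injective and
$\L=\End_\G(M)$. A projective resolution $P_\bullet$ of ${}_\L M$ gives
a complex
\begin{equation}\label{complex}
0\to\G\to P_0^\dagger\to\cdots\to P_n^\dagger\to C\to0
\end{equation}
with $P_i^\dagger\in\add{}_\G M$ and
$C=\Coker(P_{n-1}^\dagger\to P_n^\dagger)$. It is exact because
$\Ext^i_\L(M,M)=0$ for $0<i<n$, and $C$ is injective by Lemma
\ref{cokernel}. So it is a special coresolution of $\G$. Finally, a
projective-injective $\G$-module embeds in some $\G^k$, hence in
$(P_0^\dagger)^k$. This embedding splits, so the module lies in
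$\add{}_\G M$.
\end{proof}

For the converse we recognize \eqref{coresolution} as a complex of the
form \eqref{complex}.

\begin{prop}\label{to modules}
Let $\G$ be $n$-minimal Auslander--Gorenstein, let
$\add M=\P(\G)\cap\I(\G)$, and let $\L=\End_\G(M)$. Then $M$ is an
$n$-precluster tilting $\L$-module and $\G=\End_\L(M)$.
\end{prop}

\begin{proof}
We use Lemma \ref{bimodule} with $\L$ and $\G$ interchanged. By its
part (c), ${}_\L M$ is a generator-cogenerator. In
\eqref{coresolution} we have $I^j\in\add{}_\G M$ for $j\le n$, so
$P_j=(I^j)^\dagger$ is a projective $\L$-module. As ${}_\G M$ is
injective, the induced sequence $P_n\to\cdots\to P_0\to M\to0$ is
exact. Dualizing once more gives a commutative diagram
\begin{equation}\label{ladder}
\vcenter{\xymatrix@R=1.6em@C=1.6em{
0\ar[r]&\G\ar[r]\ar[d]^{\varepsilon_\G}&I^0\ar[r]\ar[d]^{\wr}&
I^1\ar[r]\ar[d]^{\wr}&\cdots\ar[r]&I^n\ar[d]^{\wr}\\
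0\ar[r]&\End_\L(M)\ar[r]&P_0^\dagger\ar[r]&P_1^\dagger\ar[r]&
\cdots\ar[r]&P_n^\dagger}}
\end{equation}
in which the maps $\varepsilon_{I^j}$ are isomorphisms by Lemma
\ref{bimodule}(a). We compare the two rows.
\begin{enumerate}[\rm(i)]
\item At the left end, $\G$ and $\End_\L(M)$ are the kernels of
$I^0\to I^1$ and $P_0^\dagger\to P_1^\dagger$. Hence $\G=\End_\L(M)$.
\item For $0<i<n$, the upper row is exact at $I^i$, and the lower row
has cohomology $\Ext^i_\L(M,M)$ at $P_i^\dagger$. Hence this group is
zero.
\item At the right end,
$\Coker(P_{n-1}^\dagger\to P_n^\dagger)\simeq I^{n+1}$ is injective.
Hence $\tau_nM\in\add M$ by (i) and Lemma \ref{cokernel}.
\end{enumerate}
By Proposition \ref{symmetry}(b), the triple $(\G^{\op},DM,\L^{\op})$
satisfies the same hypotheses as $(\G,M,\L)$. So (iii) also gives
$\tau_n(DM)\in\add DM$, and therefore
$\tau_n^-M\simeq D\tau_n(DM)\in\add M$.
\end{proof}

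It remains to pass to equivalence classes.

\begin{thm}\label{main}
For each $n\ge1$, the assignment $\add M\mapsto\End_\L(M)$ is a
bijection from finite $n$-precluster tilting subcategories over Artin
algebras, up to equivalence, to $n$-minimal Auslander--Gorenstein
algebras, up to Morita equivalence. Its inverse sends $\G$ to
$\add M\subseteq\mod\End_\G(M)$, where $M$ is any additive generator of
the category of projective-injective $\G$-modules.
\end{thm}

\begin{proof}
By Propositions \ref{to algebras} and \ref{to modules}, each
construction takes values in the stated class and is undone by the
other. We check that they are well defined on classes. Let
$\C=\add{}_\L M$.

Since $(-)^\dagger$ is a duality between $\C$ and $\P(\G)$, the Morita
class of $\G$ depends only on the additive category $\C$. In the other
direction, put $\Q=\P(\G)\cap\I(\G)$. Evaluation at an additive
generator $M$ of $\Q$ identifies the category of finitely generated
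additive functors from $\Q$ to abelian groups with $\mod\L$. It sends
$\Hom_\G(P,-)|_\Q$ to $P^\dagger$, so $\C$ corresponds to the functors of
this form with $P\in\P(\G)$. This description of $\C\subseteq\mod\L$
involves only the category $\mod\G$. It is thus independent of $M$ and
of the choice of $\G$ in its Morita class.
\end{proof}

\begin{remark}
(a) Selfinjective algebras need no separate treatment. Applying
$(-)^\dagger$ shows that $\G\in\add{}_\G M$ if and only if
${}_\L M\in\add\L$, so they correspond to the projective
$n$-precluster tilting modules.

(b) The proof of Proposition \ref{to algebras} does not use
$\tau_n^-M\in\add M$. By Proposition \ref{to modules}, that condition
follows from the others in Definition \ref{definitions}(b); compare
\cite{CIM}.
\end{remark}

\section{Maximal Cohen--Macaulay modules}\label{section:5}

In this section we run the argument of Section \ref{section:4} with
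other modules in place of $M$ and $\G$. For the statement on
triangulated categories we quote two standard facts. If $\G$ has finite
selfinjective dimension on both sides, then $\CM\G$ is a Frobenius
category with projective-injective objects $\P(\G)$ \cite{B}. The
stable category of a Frobenius category is triangulated, and an
equivalence of Frobenius categories induces a triangle equivalence
\cite[Chapter I, Section 2]{H}.

\begin{thm}\label{CM}
Let $M$ be an $n$-precluster tilting $\L$-module, $\C=\add M$ and
$\G=\End_\L(M)$. Then $\Hom_\L(-,M)$ and $\Hom_\G(-,M)$ are
quasi-inverse exact dualities between $\Z(\C)$ and $\CM\G$, and
$\Z(\C)/[\C]\simeq(\underline{\CM}\,\G)^{\op}$ as triangulated
categories.
\end{thm}

\begin{proof}
(i) We show that $X\in\Z(\C)$ if and only if $\Ext^i_\L(X,M)=0$ for
$0<i<n$. Take $P_\bullet$ and $N$ as in the proof of Lemma
\ref{cokernel}. The sequence $P_0^*\to\cdots\to P_n^*\to N\to0$ is
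exact, since $\Ext^i_\L(M,\L)=0$ for $0<i<n$. Tensoring with $X$ gives
\[\Ext^i_\L(M,X)\simeq\Tor^\L_{n-i}(N,X)\simeq D\Ext^{n-i}_\L(X,DN)
\qquad(0<i<n),\]
which is the formula of \cite[Theorem 1.5]{I1}. As $DN\in\add M$, this
proves ``if''. The same argument for $DM$ and $DX$ proves ``only if''.

(ii) Let $X\in\Z(\C)$, with projective resolution $Q_\bullet$. By (i),
the sequence $0\to X^\dagger\to Q_0^\dagger\to\cdots\to Q_n^\dagger$ is
exact, so $X^\dagger$ is an $(n+1)$-st syzygy. Since
$\id{}_\G\G\le n+1$, it lies in $\CM\G$. As ${}_\G M$ is injective,
$(-)^{\dagger\dagger}$ is right exact on $\mod\L$. The maps
$\varepsilon_{Q_0}$ and $\varepsilon_{Q_1}$ are isomorphisms by Lemma
\ref{bimodule}(a), hence so is $\varepsilon_X$.

(iii) Every $\G$-module $W$ with $\Ext^{n+1}_\G(W,\G)=0$ embeds in a
module of $\add{}_\G M$. Indeed, there is a monomorphism $W\to I^k$ by
Proposition \ref{symmetry}(a). The hypothesis says that all maps
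$W\to I^{n+1}$ factor through $I^n$, so this monomorphism factors
through a projective-injective module.

(iv) Let $Y_0=Y\in\CM\G$. We construct exact sequences
$0\to Y_j\to J^j\to Y_{j+1}\to0$ with $J^j\in\add{}_\G M$ successively
for $j=0,\ldots,n$. This is possible by (iii), because the sequences
already found give
$\Ext^{n+1}_\G(Y_j,\G)\simeq\Ext^{n+1-j}_\G(Y,\G)=0$. Now form the
diagram \eqref{ladder} with upper row $0\to Y\to J^0\to\cdots\to J^n$.
Its left end shows that $\varepsilon_Y$ is an isomorphism, and its
middle shows that $\Ext^i_\L(Y^\dagger,M)=0$ for $0<i<n$. Hence
$Y^\dagger\in\Z(\C)$ by (i).

By (ii) and (iv) the two functors are quasi-inverse dualities.
Conflations of $\Z(\C)$ go to short exact sequences by definition. A
short exact sequence in $\CM\G$ goes to an exact sequence because
${}_\G M$ is injective, and this is a conflation because its dual is
the original sequence. Finally, $\C$ corresponds to $\P(\G)$, and $\G$
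has finite selfinjective dimension on both sides by Proposition
\ref{symmetry}(b). The two facts quoted above now give the triangle
equivalence.
\end{proof}

\end{document}
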